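\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Lp}{\mathcal L_{s,p}}
\newcommand{\dd}{\,d}
\newcommand{\pair}[2]{\left\langle#1,#2\right\rangle}
\DeclareMathOperator{\Sign}{Sign}

\begin{document}

\title[Uniqueness for doubly nonlinear flows]
{Uniqueness of weak solutions for doubly nonlinear flows of the
local and fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of $|u_t|^{q-2}u_t=\Delta_pu$, and of its
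fractional counterpart, are determined by continuous initial and
boundary data, for all $1<p,q<\infty$. The solutions are not assumed
bounded or continuous. For $q=p$ these are the flows studied by Hynd
and Lindgren, for which uniqueness was known among viscosity solutions.
In the local case with $p\ge N$ and zero boundary values, every initial
datum of finite energy is allowed. The results come from a comparison
principle that admits measurable coefficients, time-dependent forcing,
and dry friction. We also obtain uniqueness for rate-independent
evolutions driven by such energies plus a quadratic term.
A weak subsolution is first compared with a frozen spatial profile,
by showing that the least relative energy of a function lying above it
cannot increase. These comparisons are then chained along an implicit
time discretization.
\end{abstract}

\maketitle

\section{Introduction and main results}
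\label{sec:intro}

Fix a bounded open set $\Omega\subset\R^N$, exponents $1<p,q<\infty$,
and $T>0$. Write $I=(0,T)$, $Q=\Omega\times I$, $q'=q/(q-1)$, and
$J_p(a)=|a|^{p-2}a$. Our model equations are
\begin{equation}
 J_q(u_t)=\Delta_pu
 \qquad\hbox{and}\qquad
 J_q(u_t)+\Lp u=0\qquad\hbox{in }Q,
 \label{eq:model}
\end{equation}
where $0<s<1$ and
\[
 \Lp u(x)=2\,\mathrm{P.V.}\int_{\R^N}
 \frac{J_p(u(x)-u(y))}{|x-y|^{N+sp}}\dd y.
\]
They are the gradient flows in $L^q(\Omega)$ of the local and nonlocal
$p$-energies. Both have the form
\begin{equation}
 u_t=\beta(f-\A u)\quad\hbox{in }Q,
 \label{eq:main}
\end{equation}
with $\beta=J_{q'}$, $f=0$, and $\A$ the derivative of a convex energy.

\subsection{Main results}

We treat two classes of energies together. Let $\Lambda\ge1$.
\begin{itemize}
\item[(L)] $W=W^{1,p}(\Omega)$ and
$E(w)=\int_\Omega\Phi(x,\nabla w)\dd x$. The integrand is measurable
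in $x$, strictly convex and $C^1$ in $\zeta$, and
\[
 \Lambda^{-1}|\zeta|^p-\Lambda\le\Phi(x,\zeta)\le\Lambda(1+|\zeta|^p).
\]
In this case we put $s=1$.
\item[(N)] $W=W^{s,p}(\R^N)$ and
$E(w)=\frac1p\iint|w(x)-w(y)|^pK(x,y)\dd x\dd y$. The kernel is
measurable and symmetric, and
\[
 \Lambda^{-1}\le|x-y|^{N+sp}K(x,y)\le\Lambda.
\]
\end{itemize}
Let $V$ be the closure of $C_c^\infty(\Omega)$ in $W$, and let
$\A:W\to V^*$ be the derivative of $E$. For $w_1,w_2\in W$ and a
constant $b\ge0$, the order of the boundary or exterior values is
expressed by
\[
 w_1\preceq w_2+b\quad\Longleftrightarrow\quad(w_1-w_2-b)_+\in V.
\]
Our hypotheses on $\beta$ and $f$ are
\begin{gather}
 \beta:\R\to\R\hbox{ is continuous and nondecreasing},\qquad\beta(0)=0,
 \label{eq:beta}\\
 f(0)\in L^\infty(\Omega),\qquad
 \|f(t)-f(\tau)\|_{L^\infty(\Omega)}\le L_f|t-\tau|
 \quad(t,\tau\in[0,T]).
 \label{eq:f}
\end{gather}
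Since $\beta$ may be constant on intervals, \eqref{eq:main} includes
the friction law $\Sign(u_t)+J_q(u_t)+\A u\ni f$ and the
unidirectional flow $u_t=(f-\A u)_+$. Here $\Sign$ is the
subdifferential of the absolute value.

By a \emph{continuous datum} we mean a function
$\psi\in C(\R^N\times[0,T])$ that vanishes at infinity and satisfies
$\psi(t)\in W$ for almost every $t$. In case (L), only its values on
$\overline\Omega\times[0,T]$ matter. Weak solutions are introduced in
Definition~\ref{def:weak}. For \eqref{eq:model}, they are the functions
with $u_t\in L^q(Q)$ that have finite energy and satisfy the equation
at almost every time.

\begin{theorem}
\label{thm:main}
Assume \textup{(L)} or \textup{(N)}, together with \eqref{eq:beta} and
\eqref{eq:f}. Let $\psi$ be a continuous datum, and suppose that
$\beta(\R)=\R$ or that $\psi$ is independent of time. Let $u$ be a weak
subsolution and $w$ a weak supersolution of \eqref{eq:main}, and let
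$c\ge0$. If
\[
 \begin{aligned}
 u(0)&\le\psi(0)+c,&\quad\psi(0)&\le w(0)&&\hbox{almost everywhere in }\Omega,\\
 u(t)&\preceq\psi(t)+c,&\psi(t)&\preceq w(t)&&\hbox{for almost every }t,
 \end{aligned}
\]
then $u\le w+c$ almost everywhere in $Q$. In particular, at most one
weak solution satisfies $u(0)=\psi(0)$ and $u(t)-\psi(t)\in V$ for
almost every $t$.
\end{theorem}

No regularity of $\partial\Omega$ is required, and $q$ is unrelated
to $p$. For the model equations, continuity of the initial datum can be
dropped at and above the critical exponent.

\begin{theorem}
\label{thm:model}
Let $g\in V$. Each equation in \eqref{eq:model} has at most one weak
solution with $u(0)=g$ and $u(t)\in V$ for almost every $t$, provided
one of the following holds:
\begin{itemize}
\item[(a)] the extension of $g$ by zero is continuous;
\item[(b)] $sp>N$;
\item[(c)] $sp=N$ and $p\ge2$.
\end{itemize}
\end{theorem}

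Thus, for $|u_t|^{q-2}u_t=\Delta_pu$, uniqueness holds for all data in
$W^{1,p}_0(\Omega)$ when $p\ge N$, and for all data in
$W^{1,p}_0(\Omega)$ satisfying (a) when $p<N$. We do not settle the
case of arbitrary discontinuous data with $sp<N$.

The method also applies in the absence of viscous dissipation.
For $\lambda>0$, consider
\begin{equation}
 \Sign(u_t)+\A u+\lambda u\ni f\quad\hbox{in }Q,
 \qquad u(t)\in V,\qquad u(0)=g.
 \label{eq:ri}
\end{equation}
A datum $g\in V\cap L^2(\Omega)$ is called \emph{stable} if
$f(0)-\A g-\lambda g$ is a function of modulus at most one.
This is the usual compatibility condition for \eqref{eq:ri}.

\begin{theorem}
\label{thm:ri}
Assume \textup{(L)} or \textup{(N)}. Let $f$ satisfy \eqref{eq:f}, let
$g$ be stable, and let $w$ be a weak solution of \eqref{eq:ri}. If $u$
is a weak solution with data $\tilde f\in L^\infty(Q)$ and
$\tilde g\in L^2(\Omega)$, then
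\[
 \|u-w\|_{L^\infty(Q)}\le\max\bigl\{\|\tilde g-g\|_{L^\infty(\Omega)},\
 \lambda^{-1}\|\tilde f-f\|_{L^\infty(Q)}\bigr\}.
\]
In particular, $w$ is the only weak solution with data $f,g$.
\end{theorem}

\subsection{Related results}

Existence for inclusions $A(u_t)+B(u)\ni f$ with two monotone operators
was studied by Colli and Visintin \cite{CV90} and by Colli
\cite{Colli92}. The metric theory is developed in \cite{AGS}.
The uniqueness theorem of \cite{CV90} requires one of the two operators
to be linear and self-adjoint, and uniqueness can fail in the abstract
setting. In \eqref{eq:model}, this restriction means $p=2$ or $q=2$.
Schimperna, Segatti, and Stefanelli obtained uniqueness for a class of
such equations under additional hypotheses on the elliptic operator
\cite{SSS07}.

Hynd and Lindgren studied \eqref{eq:model} with $q=p$, in the local
\cite{HL16a} and nonlocal \cite{HL16b} cases, as flows that converge
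to extremals of Poincar\'e inequalities. They constructed weak
solutions. For $p\ge2$ and suitable continuous data and domains, they
showed that there is a unique viscosity solution and that it is a weak
solution. See also their Lipschitz estimate \cite{HL19}. To our
knowledge, whether other weak solutions exist has remained open for
$p\ne2$, even for smooth data.

A different approach, due to Konishi \cite{Konishi73} and to B\'enilan
and Ha \cite{BH75,Ha79}, associates with \eqref{eq:main} a contraction
semigroup in $L^\infty$. Its trajectories are limits of implicit
schemes \cite{CL71}, and they are unique among integral solutions in
the sense of B\'enilan \cite{Benilan72}. A weak solution, however, is
only differentiable in $L^q$, so accretivity in $L^\infty$ cannot be
applied to it directly. Section~\ref{sec:frozen} supplies this missing
step. For rate-independent systems, the standard uniqueness theorems
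ask for convex stable sets or for a smooth, uniformly convex energy
\cite{MT04,MR15}. Theorem~\ref{thm:ri} assumes no second derivative
of $E$.

Trudinger's equation has the nonlinearity inside the time derivative
and calls for different estimates. Uniqueness for its sign-changing
solutions was recently proved in \cite{ALP26,AP26}. For its fractional
version, Xue and Zhang established the equivalence of weak and
viscosity solutions in the positive and nonnegative classes
\cite{XZ26}. Their paper is the starting point of the present one.

\subsection{Outline of the proof}

In \cite[Section~5]{XZ26}, two arbitrary weak solutions are never
compared. Instead, the spatial profile of a test function is frozen,
giving a function $v(x)+b(t)$, and a relative-energy identity compares
one weak solution with a perturbation of it. We take this strategy from
\cite{XZ26}, but the relative energy has to be changed. For
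\eqref{eq:model}, testing with the positive part of a difference
produces the term $\int(J_q(u_t)-J_q(b'))(u-v-b)_+$, which has no sign
and is not a time derivative.

We therefore use the energy $E$ relative to $v$. Because the profile is
frozen, this is a fixed convex functional. Let $\C(t)$ be its least
value among the functions lying above $u(t)-b(t)$. Then $\C(t)=0$
exactly when $u(t)\le v+b(t)$. We show that $\C$ can grow only through
the motion of $u-b$ at points where $u\ge v+b$ and $\A u>\A v$.
At those points the equation bounds $u_t$ from above, just as it would
at a classical maximum. The elliptic ingredient is a form of the
Lewy--Stampacchia inequality \cite{LS70}. Differentiating the energy of
an envelope is also familiar from pluripotential theory \cite{BB10}.

The profile $v$ need not be smooth, so it can be a step of an implicit
scheme. An induction on the steps, in the manner of
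\cite{CL71,Benilan72}, places every weak subsolution below the scheme
and every weak supersolution above it, up to a small uniform error.

Section~\ref{sec:prelim} collects the definitions and elliptic tools.
The comparison with frozen profiles occupies Section~\ref{sec:frozen}.
Theorems~\ref{thm:main}, \ref{thm:model}, and~\ref{thm:ri} are proved in
Sections~\ref{sec:scheme}, \ref{sec:critical}, and~\ref{sec:ri}.
Section~\ref{sec:scope} draws a consequence for viscosity solutions and
describes the limits of the method.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Weak formulation and boundary order}

Let $[w]$ denote $\|\nabla w\|_{L^p(\Omega)}$ in case (L) and the
Gagliardo seminorm on $\R^N$ in case (N). The space $V$ is reflexive,
$[\,\cdot\,]$ is an equivalent norm on it, and
\begin{equation}
 \|\varphi\|_{L^r(\Omega)}\le C[\varphi]\quad(\varphi\in V)
 \qquad\hbox{for some }r>p;
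 \label{eq:sobolev}
\end{equation}
see \cite{DPV12} for the fractional case. For each $v\in W$, the
functional $\varphi\mapsto E(v+\varphi)$ is continuous and strictly
convex on $V$, and is bounded below by $c[\varphi]^p-C$ with $c>0$.
With $\delta w=w(x)-w(y)$, its derivative is given in the two cases by
\[
 \pair{\A w}{\varphi}=\int_\Omega D_\zeta\Phi(x,\nabla w)\cdot\nabla\varphi\dd x,
 \qquad
 \pair{\A w}{\varphi}=\iint J_p(\delta w)\,\delta\varphi\,K\dd x\dd y.
\]
For $F\in L^1(\Omega)$, we write $\A w\le F$ if
$\pair{\A w}{\varphi}\le\int_\Omega F\varphi$ for all nonnegative
$\varphi\in V\cap L^\infty$. The relations $\A w\ge F$ and $\A w=F$
are understood in the same way.

Lipschitz functions vanishing at the origin map $W$ into $W$ and $V$
into $V$. The truncations $T_j\varphi=\max\{-j,\min\{\varphi,j\}\}$
converge to $\varphi$ in $V$. Moreover,
\begin{equation}
 w\in W,\quad0\le w\le\varphi\in V\quad\Longrightarrow\quad w\in V.
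 \label{eq:ideal}
\end{equation}
Indeed, if $\varphi_j\in C_c^\infty(\Omega)$ converge to $\varphi$,
the functions $\min\{w,|\varphi_j|\}$ have compact support in $\Omega$,
are bounded in $W$, and converge to $w$ in $L^p$. It follows from
\eqref{eq:ideal} that
\[
 w_1\preceq w_2+b\ \hbox{ and }\ w_2\preceq w_3+b'
 \quad\Longrightarrow\quad w_1\preceq w_3+b+b'.
\]
Also, $w_1\preceq w_2+b$ whenever $w_1-w_2\in V$, and whenever
$w_1\le w_2+b$ on the whole domain of these functions.

\begin{definition}
\label{def:weak}
Let $u\in W^{1,q}(I;L^q(\Omega))$, with $u(t)\in W$ for almost every
$t$. In case (N), $u$ is defined on $\R^N\times I$, and the first
condition refers to its restriction to $Q$. We call $u$ a \emph{weak
subsolution} of \eqref{eq:main} if there is $\xi\in L^{q'}(Q)$ with
\[
 u_t\le\beta(\xi)\ \hbox{ almost everywhere in }Q,\qquad
 \A u(t)\le f(t)-\xi(t)\ \hbox{ for almost every }t.
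\]
For a \emph{weak supersolution} both inequalities are reversed, and for
a \emph{weak solution} both are equalities.

A \emph{weak solution of \eqref{eq:ri}} is a function
$u\in W^{1,2}(I;L^2(\Omega))$ with $u(0)=g$ for which there is a
measurable $\xi\in\Sign(u_t)$ such that $u(t)\in V$ and
$\A u(t)=f(t)-\xi(t)-\lambda u(t)$ for almost every $t$.
\end{definition}

We always use the representative in $C([0,T];L^q(\Omega))$.
For a solution of \eqref{eq:model}, one has $\xi=J_q(u_t)$, which
belongs to $L^{q'}(Q)$ automatically. The hypotheses of the theorems are
preserved when $E(w)$ is replaced by $E(-w)$, $\beta(\sigma)$ by
$-\beta(-\sigma)$, and all functions by their negatives. We use this
symmetry to pass from subsolutions to supersolutions.

\subsection{Elliptic estimates}

\begin{lemma}
\label{lem:elliptic}
Let $w_1,w_2\in W$ and $b\ge0$ satisfy $w_1\preceq w_2+b$. Suppose that
$\A w_1\le F_1$ and $\A w_2\ge F_2$, where $F_1,F_2\in L^1(\Omega)$ and
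$F_1\le F_2$ almost everywhere on $\Omega\cap\{w_1>w_2+b\}$.
Then $w_1\le w_2+b$.
\end{lemma}

\begin{proof}
Put $\varphi=\min\{(w_1-w_2-b)_+,1\}\in V$. The hypotheses give
$\pair{\A w_1-\A w_2}{\varphi}\le0$. Since $\varphi$ is a nondecreasing
function of $w_1-w_2$, the integrand of this pairing is nonnegative.
By strict convexity, it is positive wherever $\nabla\varphi\ne0$ in
case (L), and wherever $\delta\varphi\ne0$ in case (N).
Hence $[\varphi]=0$.
\end{proof}

We use Stampacchia's lemma in the following form
\cite[Chapter~II, Lemma~B.1]{KS80}. If
$m:[\ell_0,\infty)\to[0,\infty)$ is nonincreasing, $\theta>0$, and
\begin{equation}
 (\ell'-\ell)\,m(\ell')\le B\,m(\ell)^{1+\theta}
 \qquad(\ell'>\ell\ge\ell_0),
 \label{eq:stampacchia}
\end{equation}
then $m(\ell)=0$ for $\ell>\ell_0+2^{1+1/\theta}B\,m(\ell_0)^\theta$.

For rough coefficients, and also for the model operators with small
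$p$, a smooth function $g$ need not have $\A g$ bounded. The next lemma
provides a substitute.

\begin{lemma}
\label{lem:density}
For $g\in C_c^\infty(\R^N)$ and $\varepsilon>0$, there is $v\in g+V$
with $\A v\in L^\infty(\Omega)$ and
$\|v-g\|_{L^\infty(\Omega)}\le\varepsilon$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $v$ minimize $E(v)+j\int_\Omega|v-g|$ over $g+V$.
Constants below may depend on $g$ but not on $j$. Comparison with $g$
gives $\|v-g\|_{L^1}\le C/j$. Minimality also gives
$|\pair{\A v}{\varphi}|\le j\|\varphi\|_{L^1}$ on $V$, so
$\A v\in L^\infty(\Omega)$ by the Hahn--Banach theorem.

For $\ell>0$, let $\varphi=(v-g-\ell)_+\in V$ and
$m(\ell)=|\{\varphi>0\}|$. Since $|v-\tau\varphi-g|\le|v-g|$ for
$0\le\tau\le1$, we have $\pair{\A v}{\varphi}\le0$. In case (L),
convexity yields
\[
 D_\zeta\Phi(x,\nabla v)\cdot\nabla\varphi
 \ge\Phi(x,\nabla v)-\Phi(x,\nabla g)\ge c|\nabla\varphi|^p-C
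 \quad\hbox{on }\{\varphi>0\}.
\]
In case (N), consider a pair with $\delta\varphi\ne0$. Then
$\delta(v-g)$ has the sign of $\delta\varphi$ and at least its modulus.
Therefore
\[
 J_p(\delta v)\,\delta\varphi\ge J_p(\delta\varphi+\delta g)\,\delta\varphi
 \ge\frac{|\delta\varphi+\delta g|^p-|\delta g|^p}{p}
 \ge c|\delta\varphi|^p-C|\delta g|^p.
\]
Such a pair has a point in $\{\varphi>0\}$, and
$\sup_x\int|\delta g|^pK\dd y<\infty$. In both cases we obtain
$[\varphi]^p\le Cm(\ell)$.

By \eqref{eq:sobolev} and H\"older's inequality,
$\|\varphi\|_{L^1}\le Cm(\ell)^{1+\theta}$ with $\theta=1/p-1/r$.
This implies \eqref{eq:stampacchia}. Taking $\ell_0=\varepsilon/2$ and
using $m(\ell_0)\le C/(j\varepsilon)$, we find
$v-g\le\varepsilon/2+C(j\varepsilon)^{-\theta}$. The same bound holds
for $g-v$, and it remains to choose $j$ large.
\end{proof}

\section{Comparison with frozen profiles}
\label{sec:frozen}

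In this section, $v\in W$ is fixed and satisfies
$\A v=G\in L^{q'}(\Omega)$.

\subsection{The relative energy of an obstacle}

For $z\in v+V$ and $\vartheta\in L^q(\Omega)$, define
\begin{align*}
 \Psi(z)&=E(z)-E(v)-\pair{\A v}{z-v},\\
 \C(\vartheta)&=\inf\{\Psi(z):z\in v+V,\
 z\ge\vartheta\hbox{ almost everywhere in }\Omega\}\in[0,\infty].
\end{align*}
The functional $\Psi$ is continuous, strictly convex, and coercive on
$v+V$. It is nonnegative and vanishes only at $v$. A finite infimum is
thus attained, and
\begin{equation}
 \C(\vartheta)=0\quad\Longleftrightarrow\quad
 \vartheta\le v\hbox{ almost everywhere in }\Omega.
 \label{eq:zero}
\end{equation}
Furthermore, $\C$ is lower semicontinuous on $L^q(\Omega)$. Indeed, if
$\vartheta_j\to\vartheta$ and $\C(\vartheta_j)$ is bounded, the
minimizers have weakly convergent subsequences, whose limits are
admissible for $\vartheta$.

\begin{lemma}
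\label{lem:obstacle}
Let $U\in W\cap L^q(\Omega)$ and $b\ge0$. Suppose that $U\preceq v+b$
and $\A U\le F$, with $F\in L^{q'}(\Omega)$. Put $\vartheta=U-b$. Then,
for every $\vartheta'\in L^q(\Omega)$,
\begin{equation}
 \C(\vartheta)\le\C(\vartheta')
 +\int_{\Omega\cap\{\vartheta\ge v\}}(F-G)_+\,(\vartheta-\vartheta')_+\dd x.
 \label{eq:obstacle}
\end{equation}
\end{lemma}

\begin{proof}
Write $H_0=(F-G)_+$ and consider on $v+V$ the penalized functional
\[
 \Psi(z)+\int_\Omega H_0\,(\vartheta-z)_+\dd x.
\]
It is convex and coercive, and it is lower semicontinuous by Fatou's
lemma. It is finite at $v+(U-v-b)_+$. Hence it has a minimizer $z$.
We take the one-sided derivative in a direction
$\varphi\in V\cap L^\infty$, using dominated convergence in the second
term. With $\varphi_-=\max\{-\varphi,0\}$ and all sets taken in
$\Omega$, this gives
\begin{equation}
 \pair{\A z-\A v}{\varphi}\ge
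 \int_{\{z<\vartheta\}}H_0\,\varphi\dd x
 -\int_{\{z=\vartheta\}}H_0\,\varphi_-\dd x.
 \label{eq:euler}
\end{equation}
In particular,
\[
 \A z\ge G+H_0\mathbf1_{\{z<\vartheta\}}.
\]
Lemma~\ref{lem:elliptic}, applied to $v$ and $z$, shows that $z\ge v$.
Next, $U\preceq z+b$, and on $\{U>z+b\}=\{z<\vartheta\}$ we have
$F\le G+H_0$. A second application of the lemma shows that
$z\ge\vartheta$. Consequently $\C(\vartheta)\le\Psi(z)$, the first
integral in \eqref{eq:euler} vanishes, and
$\{z=\vartheta\}\subset\{\vartheta\ge v\}$.

Let $z'$ be admissible for $\vartheta'$. On $\{z=\vartheta\}$, we have
$(T_j(z'-z))_-\le(\vartheta-\vartheta')_+$ for every $j$.
Convexity and \eqref{eq:euler} now give
\begin{align*}
 \Psi(z')-\Psi(z)&\ge\pair{\A z-\A v}{z'-z}
 =\lim_{j\to\infty}\pair{\A z-\A v}{T_j(z'-z)}\\
 &\ge-\int_{\{\vartheta\ge v\}}H_0\,(\vartheta-\vartheta')_+\dd x.
\end{align*}
Taking the infimum over $z'$ proves \eqref{eq:obstacle}. If no $z'$ is
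admissible, the inequality is trivial.
\end{proof}

\subsection{Monotonicity in time}

The following proposition replaces the pointwise argument at a first
touching point. It involves only almost-everywhere information.

\begin{proposition}
\label{prop:frozen}
Let $u\in W^{1,q}(I;L^q(\Omega))$, $F\in L^{q'}(Q)$, and
$0\le b\in C^1([0,T])$. Suppose that $u(0)\le v+b(0)$ in $\Omega$ and
that, for almost every $t$,
\[
 u(t)\in W,\qquad u(t)\preceq v+b(t),\qquad\A u(t)\le F(t).
\]
Suppose also that
\begin{equation}
 u_t\le b'\quad\hbox{almost everywhere on }
 Q\cap\{u\ge v+b\}\cap\{F>G\}.
 \label{eq:contact}
\end{equation}
Then $u(t)\le v+b(t)$ almost everywhere in $\Omega$, for every
$t\in[0,T]$.
\end{proposition}

\begin{proof}
Put $\vartheta(t)=u(t)-b(t)$, and extend it by
$\vartheta(t)=\vartheta(0)$ for $t<0$. Set
\[
 y(t)=\C(\vartheta(t)),\qquad
 H=(F-G)_+\mathbf1_{\{u\ge v+b\}}\in L^{q'}(Q).
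\]
The function $y$ is lower semicontinuous, hence measurable, and it
vanishes for $t\le0$ by \eqref{eq:zero}. Lemma~\ref{lem:obstacle} with
$\vartheta'=\vartheta(0)$ gives
\[
 y(t)\le\|H(t)\|_{L^{q'}}\|\vartheta(t)-\vartheta(0)\|_{L^q}
 \quad\hbox{for almost every }t,
\]
so $y\in L^1(I)$.

Now take $\vartheta'=\vartheta(t-\sigma)$, with $\sigma>0$.
By \eqref{eq:contact}, $\vartheta_t\le0$ almost everywhere on
$\{H>0\}$. Therefore, for almost every $t$,
\[
 \frac{y(t)-y(t-\sigma)}{\sigma}
 \le\int_\Omega H(t)
 \left|\frac{\vartheta(t)-\vartheta(t-\sigma)}{\sigma}
 -\vartheta_t(t)\right|\dd x.
\]
Integrating over $(0,\tau)$, where $\tau\in I$, we obtain
\[
 \frac1\sigma\int_{\tau-\sigma}^{\tau}y(t)\dd t
 \le\|H\|_{L^{q'}(Q)}
 \left\|\frac{\vartheta-\vartheta(\cdot-\sigma)}{\sigma}
 -\vartheta_t\right\|_{L^q(Q)}.
\]
The right-hand side tends to zero with $\sigma$. Thus $y$ vanishes at
its Lebesgue points, and \eqref{eq:zero} gives $\vartheta(t)\le v$ for
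almost every $t$. Continuity in $L^q(\Omega)$ extends this to all $t$.
\end{proof}

\section{Weak solutions are limits of an implicit scheme}
\label{sec:scheme}

We assume \eqref{eq:beta} and \eqref{eq:f}, and fix
$\phi\in C_c^\infty(\R^{N+1})$ and $v^0$ such that
\begin{equation}
 v^0\in\phi(0)+V,\qquad\xi^0:=f(0)-\A v^0\in L^\infty(\Omega).
 \label{eq:start}
\end{equation}
Let $L_\phi=\max_{\R^N\times[0,T]}|\phi_t|$, and assume that
$\beta(\R)=\R$ or $L_\phi=0$. We can then choose
$M_0\ge\|\xi^0\|_{L^\infty}$ with $\beta(M_0)\ge L_\phi$ and
$\beta(-M_0)\le-L_\phi$. Set
\[
 M=M_0+L_fT,\qquad Z=M+\max\{\beta(M),-\beta(-M)\}.
\]
Note that $Z\ge L_\phi$.

\subsection{Construction of the scheme}

For an integer $n\ge T$, let $h=T/n\le1$ and $t_k=kh$. The function
$\gamma(\sigma)=\beta(\sigma)+h\sigma$ is an increasing homeomorphism
of $\R$, and $|\gamma|\le Z$ on $[-M,M]$.

\begin{lemma}
\label{lem:scheme}
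For $1\le k\le n$, there are $v^k\in\phi(t_k)+V$ and
$\xi^k\in L^\infty(\Omega)$ such that
\begin{equation}
 \A v^k=f(t_k)-\xi^k,\qquad
 v^k-v^{k-1}=h\gamma(\xi^k),\qquad|\xi^k|\le M\qquad\hbox{in }\Omega.
 \label{eq:scheme}
\end{equation}
In particular, $|v^k-v^0|\le Zt_k$ in $\Omega$.
\end{lemma}

\begin{proof}
Put $M_k=M_0+L_ft_k$. We show by induction that
$|\xi^k|\le M_k$. Let $R$ be a primitive of the truncated function
$T_{M_k}\circ\gamma^{-1}$. It is convex, Lipschitz, and $C^1$.
Let $v^k$ minimize
\[
 E(z)+\int_\Omega\left(hR\Bigl(\frac{z-v^{k-1}}{h}\Bigr)-f(t_k)z\right)\dd x
\]
over $z\in\phi(t_k)+V$. Then $\A v^k=f(t_k)-\xi^k$, where
$\xi^k=R'((v^k-v^{k-1})/h)$, and so $|\xi^k|\le M_k$.

It remains to see that the truncation is inactive. Since
$L_\phi\le\gamma(M_k)$, we have $v^k\preceq v^{k-1}+h\gamma(M_k)$.
On the set $\{v^k>v^{k-1}+h\gamma(M_k)\}$, we have $\xi^k=M_k$, and
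hence
\[
 f(t_k)-\xi^k\le f(t_{k-1})-M_{k-1}\le f(t_{k-1})-\xi^{k-1}.
\]
By Lemma~\ref{lem:elliptic}, this set is null. In the same way,
$v^k\ge v^{k-1}+h\gamma(-M_k)$. Thus
$\xi^k=\gamma^{-1}((v^k-v^{k-1})/h)$.
\end{proof}

\subsection{Passing from one profile to the next}

The penalty in time is built from
$\rho_k(t)=(t-t_k)^2+ht$. These functions satisfy
\begin{equation}
 \rho_k'=\frac{\rho_{k-1}-\rho_k}{h}.
 \label{eq:rho}
\end{equation}
Define the modulus
\[
 \omega(r)=\max\{|\beta(\sigma+\tau)-\beta(\sigma)|:
 |\sigma|\le M,\ |\tau|\le L_fr\}.
\]
For each $\delta>0$, there is $C_\delta$, independent of $h$, with
\begin{equation}
 \max\{Zr,\omega(r)\}\le\delta+C_\delta r^2\qquad(0\le r\le T).
 \label{eq:modulus}
\end{equation}

\begin{proposition}
\label{prop:chain}
Let $u$ be a weak subsolution of \eqref{eq:main}, and let $c\ge0$.
Suppose that $u(0)\le v^0+c$ in $\Omega$ and that
$u(t)\preceq\phi(t)+c$ for almost every $t$. Then
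$u(t)\le v^k+b_k(t)$ in $\Omega$ for all $t\in[0,T]$ and $0\le k\le n$,
where
\[
 b_k(t)=c+\delta+(\delta+hM)t+C_\delta e^t\rho_k(t).
\]
\end{proposition}

\begin{proof}
Let $\xi$ be as in Definition~\ref{def:weak}. We apply
Proposition~\ref{prop:frozen} with $F=f-\xi$, $v=v^k$, and
$G=f(t_k)-\xi^k$. On $\{F>G\}$, condition \eqref{eq:f} gives
\begin{equation}
 \xi<\xi^k+L_f|t-t_k|.
 \label{eq:force}
\end{equation}
We also have $u(t)\preceq v^k+c+Z|t-t_k|$ for almost every $t$, and
$u(0)\le v^k+c+Zt_k$. Hence the initial and boundary hypotheses hold for
any function $b\ge c+Z|t-t_k|$. By \eqref{eq:modulus}, $b_k$ is such a
function.

For $k=0$, take $b(t)=c+Zt$. By \eqref{eq:force}, we have
$u_t\le\beta(M)\le Z=b'$ on $\{F>G\}$. It follows that
$u\le v^0+c+Zt\le v^0+b_0$.

Let $k\ge1$, and suppose that $u\le v^{k-1}+b_{k-1}$. On the set
$\{u\ge v^k+b_k\}$, this inequality and \eqref{eq:scheme} give
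\[
 \gamma(\xi^k)=\frac{v^k-v^{k-1}}{h}\le\frac{b_{k-1}-b_k}{h}.
\]
Where in addition $F>G$, \eqref{eq:force} yields
\[
 u_t\le\beta(\xi)\le\beta(\xi^k)+\omega(|t-t_k|)
 \le\frac{b_{k-1}-b_k}{h}+hM+\omega(|t-t_k|).
\]
On the other hand, by \eqref{eq:rho} and \eqref{eq:modulus},
\[
 b_k'-\frac{b_{k-1}-b_k}{h}=\delta+hM+C_\delta e^t\rho_k
 \ge hM+\omega(|t-t_k|).
\]
Thus \eqref{eq:contact} holds with $b=b_k$, and
Proposition~\ref{prop:frozen} completes the induction.
\end{proof}

\begin{corollary}
\label{cor:sandwich}
Let $u$ be a weak subsolution, $w$ a weak supersolution, and
$c_1,c_2\ge0$. Suppose that $u(0)\le v^0+c_1$ and $v^0\le w(0)+c_2$ in
$\Omega$, and that $u(t)\preceq\phi(t)+c_1$ and
$\phi(t)\preceq w(t)+c_2$ for almost every $t$. Then
$u\le w+c_1+c_2$ almost everywhere in $Q$.
\end{corollary}

\begin{proof}
The relations \eqref{eq:scheme} and the quantities $M,Z,\omega$ are
invariant under the symmetry described after Definition~\ref{def:weak}.
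Proposition~\ref{prop:chain} therefore also bounds $w$ from below by the
same scheme. Given $t$, choose $k$ with $|t-t_k|\le h$. Then
\[
 u(t)-w(t)\le c_1+c_2
 +2\bigl(\delta+(\delta+hM)T+C_\delta e^T(h^2+hT)\bigr).
\]
Let $h\to0$, and then $\delta\to0$.
\end{proof}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\varepsilon>0$, choose $\phi\in C_c^\infty(\R^{N+1})$ with
$|\phi-\psi|\le\varepsilon$ on $\R^N\times[0,T]$. If $\psi$ is
independent of time, choose it with $L_\phi=0$.
Lemma~\ref{lem:density} provides $v^0$ satisfying \eqref{eq:start} and
$|v^0-\phi(0)|\le\varepsilon$. By the transitivity of $\preceq$,
Corollary~\ref{cor:sandwich} applies with $c_1=c+2\varepsilon$ and
$c_2=2\varepsilon$. Hence $u\le w+c+4\varepsilon$, and $\varepsilon$ is
arbitrary. For uniqueness, apply the result with $c=0$ in both
directions.
\end{proof}

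\section{Initial data of finite energy}
\label{sec:critical}

In this section $\A$ is $-\Delta_p$ or $\Lp$. At the critical exponent,
functions in $V$ may be unbounded. We show that two solutions with the
same datum are nevertheless uniformly close at suitable small times.

\begin{lemma}
\label{lem:critical}
Let $sp=N$ and $p\ge2$. Suppose that $w_i\in V$ and
$\A w_i=F_i\in L^{q'}(\Omega)$ for $i=1,2$, and put
$D=\|F_1-F_2\|_{L^{q'}}$. Then
\begin{equation}
 \|w_1-w_2\|_{L^\infty}^{p-1}\le CD,\qquad
 \|w_1-w_2\|_{L^\infty}^{p}\le CD\,\|w_1-w_2\|_{L^q},
 \label{eq:critical}
\end{equation}
where $C$ depends only on $N,s,p,q$, and $|\Omega|$.
\end{lemma}

\begin{proof}
For $\varphi\in V$ and $1\le r<\infty$, we have
\begin{equation}
 \|\varphi\|_{L^r}\le C_r|\{\varphi\ne0\}|^{1/r}[\varphi].
 \label{eq:critical-sobolev}
\end{equation}
To see this for $r>p$, apply the embedding
$W^{s,p}(\R^N)\subset L^r(\R^N)$ to a dilate of $\varphi$ that is
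nonzero on a set of small fixed measure. The $L^p$ term is absorbed by
H\"older's inequality, and the seminorm is invariant under dilations.
The case $r\le p$ follows from H\"older's inequality. In particular,
$V\subset L^q$, so every element of $V$ is an admissible test.

Let $\ell\ge0$, $\varphi=(w_1-w_2-\ell)_+$, and
$m(\ell)=|\{\varphi>0\}|$. Since $p\ge2$, the strong monotonicity of
$\zeta\mapsto|\zeta|^{p-2}\zeta$ gives
\[
 c[\varphi]^p\le\pair{\A w_1-\A w_2}{\varphi}
 \le D\|\varphi\|_{L^q}\le CD\,m(\ell)^{1/q}[\varphi].
\]
Using \eqref{eq:critical-sobolev} with $r=1$, we obtain
\eqref{eq:stampacchia} with $B=CD^{1/(p-1)}$ and
$\theta=1/(q(p-1))$. Hence
\[
 S:=\operatorname*{ess\,sup}(w_1-w_2)_+
 \le\ell+C\bigl(D\,m(\ell)^{1/q}\bigr)^{1/(p-1)}.
\]
The choice $\ell=0$ gives $S^{p-1}\le CD$. If $S>0$, take $\ell=S/2$
and use $m(\ell)^{1/q}\le\|w_1-w_2\|_{L^q}/\ell$. This gives
$S^p\le CD\|w_1-w_2\|_{L^q}$. Finally, interchange $w_1$ and $w_2$.
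\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
In case (a), apply Theorem~\ref{thm:main} with $\psi(x,t)=g(x)$.
Case (b) reduces to (a) by Morrey's embedding.

In case (c), let $u,w$ be two solutions, and put
$D(t)=\|J_q(u_t(t))-J_q(w_t(t))\|_{L^{q'}(\Omega)}$. Since
$D\in L^{q'}(I)$ and $1/t$ is not integrable at zero, there are times
$\tau_j\downarrow0$ at which both equations hold and
$\tau_j^{1/q'}D(\tau_j)\to0$. As $u(0)=w(0)$,
\[
 \|u(\tau_j)-w(\tau_j)\|_{L^q}\le\tau_j^{1/q'}\|u_t-w_t\|_{L^q(Q)}.
\]
The second inequality in \eqref{eq:critical} now shows that
\[
 \varepsilon_j:=\|u(\tau_j)-w(\tau_j)\|_{L^\infty}\longrightarrow0.
\]

Fix $j$ and $\varepsilon>0$, and write
$\A u(\tau_j)=F\in L^{q'}(\Omega)$. By minimization, there is
$v^0\in V$ with $\A v^0=T_iF$. For large $i$, the first inequality in
\eqref{eq:critical} gives $|v^0-u(\tau_j)|\le\varepsilon$. We apply
Corollary~\ref{cor:sandwich} on $(\tau_j,T)$, with $\phi=0$, in both
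directions. It gives $|u-w|\le2\varepsilon+\varepsilon_j$ in
$\Omega\times(\tau_j,T)$. Let $\varepsilon\to0$ and $j\to\infty$.
\end{proof}

\section{Rate-independent evolutions}
\label{sec:ri}

In Section~\ref{sec:scheme}, the error $f(t)-f(t_k)$ was absorbed by the
continuity of $\beta$. For \eqref{eq:ri}, the term $\lambda u$ plays
this role. We take $q=2$ and $Z=L_f/\lambda$, and retain the notation
$h,t_k,\rho_k$. Put $v^0=g$ and $\xi^0=f(0)-\A g-\lambda g$, so that
$|\xi^0|\le1$.

\begin{lemma}
\label{lem:ri-scheme}
For $1\le k\le n$, there are $v^k\in V\cap L^2(\Omega)$ and
$\xi^k\in\Sign(v^k-v^{k-1})$ such that
\[
 \A v^k=f(t_k)-\xi^k-\lambda v^k,\qquad|v^k-v^{k-1}|\le Zh.
\]
\end{lemma}

\begin{proof}
Let $v^k$ minimize
\[
 E(z)+\int_\Omega\Bigl(|z-v^{k-1}|+\frac\lambda2z^2-f(t_k)z\Bigr)\dd x
\]
over $V\cap L^2(\Omega)$. By minimality, the linear functional
\[
 \varphi\longmapsto\int_\Omega(f(t_k)-\lambda v^k)\varphi\dd x
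 -\pair{\A v^k}{\varphi}
\]
is bounded by $\|\varphi\|_{L^1}$ on $V\cap L^\infty$. It is therefore
represented by a function $\xi^k$ with $|\xi^k|\le1$. For
$\varphi=T_1(v^k-v^{k-1})$, the variations $v^k-\tau\varphi$ with
$0<\tau<1$ give $\int\xi^k\varphi\ge\int|\varphi|$. Hence
$\xi^k\in\Sign(v^k-v^{k-1})$.

On $\{v^k>v^{k-1}+Zh\}$, we have $\xi^k=1\ge\xi^{k-1}$, and so
\[
 f(t_k)-\xi^k-\lambda v^k\le f(t_{k-1})-\xi^{k-1}-\lambda v^{k-1}.
\]
This set is null by Lemma~\ref{lem:elliptic}. The lower bound is proved
in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ri}]
Let $c$ be the right-hand side of the asserted estimate; we may assume
that it is finite. For $\delta>0$, set
\[
 b_k(t)=c+\delta+\frac{Z^2}{4\delta}\rho_k(t)\ge c+Z|t-t_k|.
\]
We claim that $u\le v^k+b_k$ for every $k$. Let $\xi\in\Sign(u_t)$ be
associated with $u$. We use Proposition~\ref{prop:frozen} with
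\[
 F=\tilde f-\xi-\lambda u,\qquad v=v^k,\qquad
 G=f(t_k)-\xi^k-\lambda v^k.
\]
If $b\ge c+Z|t-t_k|$, its initial and boundary hypotheses hold by
Lemma~\ref{lem:ri-scheme}. Moreover, on $\{u\ge v^k+b\}\cap\{F>G\}$,
\begin{equation}
 \xi<\xi^k+\lambda c+L_f|t-t_k|-\lambda b\le\xi^k.
 \label{eq:ri-force}
\end{equation}

For $k=0$, take $b=c+Zt$. On the set in question, $\xi<1$, and
therefore $u_t\le0\le b'$. Thus $u\le v^0+c+Zt\le v^0+b_0$.
For $k\ge1$, take $b=b_k$. By \eqref{eq:ri-force}, the monotonicity of
$\Sign$, the induction hypothesis, and \eqref{eq:rho},
\[
 u_t\le\frac{v^k-v^{k-1}}{h}\le\frac{b_{k-1}-b_k}{h}=b_k'
\]
on that set. This proves the claim.

By symmetry, $|u-v^k|\le b_k$. The same argument with $c=0$ gives
$|w-v^k|\le b_k-c$. Choosing $k$ with $|t-t_k|\le h$, we conclude that
\[
 |u(t)-w(t)|\le c+2\delta+\frac{Z^2}{2\delta}(h^2+hT).
\]
Let $h\to0$, and then $\delta\to0$.
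\end{proof}

\section{Viscosity tests, rough data, and time dependence}
\label{sec:scope}

\subsection{Viscosity tests}

Because Theorem~\ref{thm:main} allows time-dependent boundary values,
it has a local consequence. For the first equation in \eqref{eq:model},
it gives the analogue of the weak-to-viscosity implication in
\cite{XZ26}.

\begin{corollary}
\label{cor:viscosity}
Let $p\ge2$, and let $u\in C(Q)$ be a weak subsolution of
$J_q(u_t)=\Delta_pu$ on every cylinder compactly contained in $Q$.
If $\varphi\in C^2(Q)$ and $u-\varphi$ has a local maximum at $z_0$,
then $J_q(\varphi_t)\le\Delta_p\varphi$ at $z_0$.
\end{corollary}

\begin{proof}
After adding a constant and $|z-z_0|^4$ to $\varphi$, we may assume that
the maximum is strict and equal to zero. If the inequality fails, then
$J_q(\varphi_t)>\Delta_p\varphi$ on a small cylinder centered at $z_0$.
For small $\sigma>0$, the function $\varphi-\sigma$ is a weak
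supersolution there and exceeds $u$ near the boundary of the cylinder.
Theorem~\ref{thm:main}, with $\psi=w=\varphi-\sigma$, gives
$u\le\varphi-\sigma$ in the cylinder. This is false near $z_0$.
\end{proof}

The corresponding assertion for supersolutions follows by symmetry.
Also, whenever the results of \cite{HL16a,HL16b} provide a viscosity
solution that is a weak solution, Theorem~\ref{thm:model}(a) shows that
it is the only weak solution with its data.

\subsection{Rough data}

For zero boundary values, continuity of $g$ was used only to find a
starting point $v^0$. By Corollary~\ref{cor:sandwich}, uniqueness holds
for every $g$ that can be approximated uniformly by functions $v\in V$
with $\A v\in L^\infty(\Omega)$. The argument of
Section~\ref{sec:critical} goes beyond this class, but it depends on the
dilation invariance of the energy. For $sp<N$, the second inequality in
\eqref{eq:critical} is incompatible with scaling, and our proof leaves
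general data in $V$ open.

\subsection{Time dependence}

Proposition~\ref{prop:frozen} relies on the fact that $\Psi$ does not
depend on time. This is why the profile is frozen, and it is also why
the coefficients in (L) and (N) are independent of $t$. Time may enter
through the forcing and the boundary values. For the rate-independent
problem, the condition $\lambda>0$ is needed in
Lemma~\ref{lem:ri-scheme} and in \eqref{eq:ri-force}. We make no claim
for $\lambda=0$.

\end{document}
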